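\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\newenvironment{pf}{\noindent{\it Proof. }}{$\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\NC}{{\mathcal N}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\z}{\zeta}
\newcommand{\bz}{{\bar\zeta}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Aut}{\operatorname{Aut}}

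\title[A global existence theorem for stationary discs]
{A global existence theorem for stationary discs\\ in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a domain with a strictly plurisubharmonic defining function in an almost complex manifold. We prove that through every point of $D$, in every direction, there passes a disc which is stationary and smooth up to the boundary outside a closed subset of the circle of Hausdorff dimension less than one. This singular set cannot be avoided in general. In any strongly pseudoconvex domain it is empty, and the disc is unique, for points near the boundary and directions in a cone of fixed aperture around the complex tangent directions.
\end{abstract}

\maketitle

\section*{Introduction}

Stationary discs entered complex analysis with Lempert's paper \cite{Le}, where they are identified with the extremal discs for the Kobayashi metric of a strongly convex domain. A disc attached to a hypersurface $\Gamma$ is stationary when it has a holomorphic lift $\xi$ to the cotangent bundle such that $\z^{-1}\xi(\z)$ is a nonzero conormal to $\Gamma$ for $|\z|=1$. In this form, due to Tumanov \cite{Tu}, the notion was carried over to almost complex manifolds $(M,J)$ by Coupet, Gaussier and Sukhov \cite{CGS}.

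The existence theorems known to us in that setting are perturbative. Small deformations of the standard structure are treated in \cite{CGS} for the ball, and by Patrizio and Spiro \cite{PS} for strictly linearly convex domains. Spiro and Sukhov \cite{SS} allow any $J$ and any strongly pseudoconvex domain. They obtain small discs through points near the boundary, with directions in a neighborhood of unspecified size of a complex hyperplane. In real dimension four, attached discs through arbitrary points were constructed in \cite{CST}, with no stationarity condition.

More is known in $\C^n$. Poletsky \cite{Po} showed that, in a domain with a plurisubharmonic defining function, extremal discs satisfy the stationarity condition almost everywhere on the circle. This does not give continuity at any point of the circle. Almost tangential extremal discs near a strongly pseudoconvex point are small and regular, by work of Huang \cite{Hu} refined in \cite{BFW,KNO}. These arguments rest on extremality, and for non-integrable $J$ a stationary disc need not be extremal (see Gaussier and Joo \cite{GJ}, and \cite{Ku}).

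In this paper we remove the restrictions on the point, the direction and the structure. To do so one must allow a singular set: we call a disc {\it essentially stationary} if it is smooth and stationary off a closed subset of the circle of zero length, with a bounded normalized lift (Definition \ref{ess}).

Let $D\Subset M$ be a smoothly bounded strongly pseudoconvex domain, with $\dim_\R M=2n\ge4$ and $J$ smooth. Fix a defining function $\rho$ and a number $\delta_0>0$ such that $\rho$ is strictly plurisubharmonic on
$$\W=\{-\delta_0\le\rho\le0\}.$$
This is always possible with $\W$ a collar of $\Gamma=\p D$. The case $\W=\bar D$ is allowed. For $q\in\W\cap D$ and $0\ne v\in T_qM$ put
$$\tau(q,v)=|\rho(q)|+|\p\rho(v)|^2/|v|^2,$$
where the norm is given by the Levi form of $\rho$.

\begin{main}
There are constants $\gamma,\e,C>0$ with the following properties.
\begin{itemize}
\item[(a)] If $\W=\bar D$, then for {\rm every} $q\in D$ and {\rm every} $0\neq v\in T_qM$ there is an essentially stationary disc $f:\Delta\to D$ with $f(0)=q$ and $f'(0)\in\R_{>0}\,v$.
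\item[(b)] The singular set of any essentially stationary disc in $\W$ has Hausdorff dimension at most $1-\gamma$. It is empty if and only if the disc has finite area.
\item[(c)] If $\tau=\tau(q,v)<\e$, there is exactly one essentially stationary disc in $\W$ with $f(0)=q$ and $f'(0)\in\R_{>0}\,v$. It is stationary in the ordinary sense, it is a smooth embedding of $\bar\Delta$, and its diameter lies between $C^{-1}\sqrt\tau$ and $C\sqrt\tau$.
\end{itemize}
\end{main}

Part (c) contains the theorem of \cite{SS}. Its cone of directions does not shrink as $q$ approaches $\Gamma$, and its uniqueness statement has no smallness assumption on the competing discs. When $\W=\bar D$ it covers all stationary discs of $D$. As far as we know, (a) and (b) are new even for domains of $\C^n$. We claim neither uniqueness nor extremality in (a).

The statement is sharp in three respects (Remarks \ref{ex1} and \ref{ex2}). Ordinary stationary discs may fail to exist in the normal direction, arbitrarily close to $\Gamma$. The number $\gamma$ cannot be chosen independently of $D$. Finally, (a) is false for some strongly pseudoconvex domains without a strictly plurisubharmonic defining function.

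The proof has two main ingredients. The first is a degree argument for discs whose lifts are attached to the graph of $-\p\log(-\rho)$, in place of the conormal bundle. Their limits are weak solutions. The second is the fact that, for any weak solution $f$, the function $|\rho\circ f|^{-1/2}$ is convex for the Poincar\'e metric wherever it is large. The singular set is then the ideal boundary of a convex set, much as the limit set of a Fuchsian group is the ideal boundary of its convex hull.

Several tools are borrowed. The scaling of \S5 comes from \cite{SS,GS1}, and the degree argument is Smale's, as used by Gromov. Lemma \ref{liftest} is close in spirit to Dyakonov's reverse Schwarz--Pick inequality \cite{Dy}. The use of Jensen's inequality in Lemma \ref{pen} is that of A. and D. C\'ordoba \cite{CC}. A H\"older bound like the one in Lemma \ref{deg} also appears, for penalized extremal discs in K\"ahler manifolds, in \cite[\S3]{Zh}.

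After the preliminaries of \S1, we introduce weak solutions in \S2 and prove their regularity in \S3. They are constructed in \S4. Small discs are studied in \S5, and \S6 completes the proof and gives the examples.

Throughout, $\Delta$ is the unit disc and $dA$ is Lebesgue measure. Greek indices run from $1$ to $n-1$. The letters $C,c$ denote positive constants independent of the discs considered.

\section{Preliminaries}

\subsection{The canonical lift}
We identify a real vector with its $(1,0)$-part, and a $(1,0)$-form $\xi$ with the real covector $2\re\xi$. Thus $T^*M=\Lambda^{1,0}$. For a $J$-holomorphic disc we write $f'=df(\p/\p\z)$. The Levi form of a real function $u$ is $H_u(X,\bar Y)=d(\p u)(\bar Y,X)$, and $(u\circ f)_{\z\bz}=H_u(f',\overline{f'})$. We fix a Hermitian metric on $M$ equal to $H_\rho$ near $\W$.

Every point is the origin of {\it normal coordinates}, in which $\Lambda^{1,0}$ has a frame
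\begin{equation}\label{normal}
\theta^j=dz^j+\sum_lA^j_l\,d\bar z^l,\qquad A^j_l=\sum_r b^j_{rl}\bar z^r+O(|z|^2),\qquad b^j_{rl}=-b^j_{lr}.
\end{equation}
To obtain them, start from a chart in which $J$ is standard at $0$, and add to $z^j$ suitable multiples of $z^r\bar z^l$ and $\bar z^r\bar z^l$. Holomorphic changes of coordinates fixing $0$ preserve normality.

The structure $\J$ on $T^*M$ used in \cite{CGS,SS,PS} is Sato's lift. In real coordinates $(x^i,p_i)$ it is
$$\J=J^a_i\,\p_{x^a}\otimes dx^i+J^a_i\,\p_{p_i}\otimes dp_a+\tfrac12p_aS^a_{ij}\,\p_{p_j}\otimes dx^i,$$
where, with $L(X,Y)=(\p_XJ)Y$,
$$S(X,Y)=L(X,Y)-L(Y,X)+JL(JY,X)-JL(JX,Y).$$
Let $\nabla$ be the unique Hermitian connection on $\Lambda^{1,0}$ with $(\nabla_{\bar Y}\beta)(X)=d\beta(\bar Y,X)$ for $X,Y$ of type $(1,0)$. We use the same symbol for the dual connection. The following description of $\J$ is essentially known.

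\begin{lem}\label{sato}
A section $\xi$ of $\Lambda^{1,0}$ along $f:\Delta\to M$ is $\J$-holomorphic if and only if $f$ is $J$-holomorphic and $\nabla_\bz\xi=0$. Moreover, $\nabla_\bz f'=0$ for every $J$-holomorphic $f$.
\end{lem}
\begin{pf}
Use normal coordinates at $f(\z_0)$. At the origin $L$ is antilinear in its first argument, so $S=0$. Writing $2\re\xi=2\re\sum P_ldz^l$, holomorphicity at $\z_0$ therefore means $f_\bz=0$ and $\p_\bz P_l=0$ there. If $\xi=\sum g_j\theta^j$, then $P_l=g_l+\sum\bar g_j\overline{b^j_{rl}}f^r+O(|f|^2)$, so $f_\bz(\z_0)=0$ gives $\p_\bz P_l=\p_\bz g_l$ at $\z_0$. Since $d\theta^j$ has type $(0,2)$ at the origin, $\nabla_\bz\xi=\sum\p_\bz g_j\,\theta^j$ at $\z_0$. This proves the first claim. For the second, every $(1,0)$-form $\beta$ satisfies $\p_\bz\langle\beta,f'\rangle=d\beta(\overline{f'},f')=\langle\nabla_\bz\beta,f'\rangle$.
\end{pf}

The argument is pointwise, so $\J=J\oplus i$ in the splitting defined by $\nabla$. In particular $\J$ descends to the projectivized bundle $\PP\Lambda^{1,0}$. Holomorphic lifts may be multiplied by holomorphic functions, and $\langle\xi,f'\rangle$ is holomorphic. In a frame $\theta^j$ with dual frame $X_j$, the equation for $\xi=\sum g_j\theta^j$ is
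\begin{equation}\label{frame}
\p_\bz g_j+\sum_lg_l\,d\theta^l(\overline{f'},X_j)=0.
\end{equation}

\subsection{Totally real boundary conditions}
We have $(\nabla_{\bar Y}\p u)(Y)=H_u(Y,\bar Y)$. Hence the graph of $\p u$ is totally real when $u$ is strictly plurisubharmonic. Let $\NC_*=\{\lambda\,\p\rho_p: p\in\Gamma,\ 0\ne\lambda\in\R\}$ be the conormal bundle without its zero section. For a nonzero complex tangent vector $Y$ the same identity shows that $\nabla_{\bar Y}\p\rho\notin\C\,\p\rho$. So the image $\PP\NC$ of $\NC_*$ in $\PP\Lambda^{1,0}$ is totally real, and so is $\NC_*$ itself (cf. \cite{Sp}). All these submanifolds have half the dimension of the ambient space.

\begin{lem}\label{reg}
Let $J_k\to J_\infty$ be almost complex structures and $L_k\to L_\infty$ totally real submanifolds of half dimension, both converging smoothly on compact sets. Let $U\subset\bar\Delta$ be relatively open. Suppose that $\varphi_k$ is continuous on $U$, is $J_k$-holomorphic on $U\cap\Delta$, and maps $U\cap\p\Delta$ into $L_k$. Then $\varphi_k$ is smooth on $U$. If $\varphi_k$ converges locally uniformly, it converges in $C^\infty_{\rm loc}(U)$.
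\end{lem}
\begin{pf}
Smoothness is \cite[Prop.~3.2]{GS1}. Locally we may assume $L_k=L_\infty$. By \cite[Thm.~B.4.2]{MS}, local gradient bounds imply subsequential smooth convergence. If these bounds failed, the usual rescaling would produce maps on growing discs or half-discs, with gradient at most $2$ everywhere and equal to $1$ at a base point. By uniform convergence these maps tend to a constant, and by the quoted theorem they do so in $C^1$. This is absurd.
\end{pf}

We also use the classical fact that a real linear Cauchy--Riemann operator on $\bar\Delta$ with a totally real boundary condition is Fredholm in Sobolev and H\"older spaces, with index invariant under deformation (see e.g. \cite[App.~C]{MS}).

\subsection{Stationary and essentially stationary discs}
As in \cite{CGS,SS}, a disc is {\it stationary} if it has a $\J$-holomorphic lift $\xi$, continuous on $\bar\Delta$, with $\z^{-1}\xi(\z)\in\NC_*$ on $\p\Delta$.

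\begin{definition}\label{ess}
A $J$-holomorphic disc $f:\Delta\to D$ is {\it essentially stationary} if there are a closed set $E\subset\p\Delta$ of zero length and a bounded $\J$-holomorphic lift $\xi$ such that:
\begin{itemize}
\item[i)] $\langle\xi,f'\rangle\equiv1$;
\item[ii)] $\xi$ extends smoothly to $\bar\Delta\setminus E$, and $\z^{-1}\xi(\z)\in\NC_*$ on $\p\Delta\setminus E$.
\end{itemize}
The smallest possible $E$ is the {\it singular set} of $f$.
\end{definition}

The nonconstant stationary discs in $\W$ are exactly the essentially stationary ones with $E=\emptyset$. Indeed, a stationary lift is smooth by Lemma \ref{reg}, and $\xi=\z\lambda\,\p\rho$ on $\p\Delta$. There $\langle\xi,f'\rangle=\lambda\z(\rho\circ f)_\z$ is real, and it is nonzero by Hopf's lemma. So it is a nonzero real constant, and i) is only a normalization.

\section{Weakly stationary discs and a priori estimates}

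In \S\S2--5 all discs take values in $\W\cap D$, and we write $w=\rho\circ f<0$. Then $w_{\z\bz}=|f'|^2$. The curvature of $\nabla$ is bounded on $\W$. Hence there is a constant $A$ such that
\begin{equation}\label{subh}
\log|s|+Aw\quad\text{is subharmonic}
\end{equation}
whenever $s=f'$ or $s$ is a holomorphic lift of $f$.

Let $P(\z,\eta)=(1-|\z|^2)/|\eta-\z|^2$, and let $P[U]$ be the harmonic extension of $U|_{\p\Delta}$. If $U$ is real and smooth on $\bar\Delta$ and $G=U-P[U]$, Green's formula gives
\begin{equation}\label{green}
\eta\, G_\z(\eta)=\tfrac12\p_rG(\eta)=\frac1\pi\int_\Delta P(\z,\eta)\,U_{\z\bz}\,dA,\qquad\eta\in\p\Delta.
\end{equation}
This suggests associating with every disc the function
$$\mu(\eta)=\mu_f(\eta)=\frac1\pi\int_\Delta P(\z,\eta)|f'|^2dA\in[0,\infty].$$
For $\phi\in\Aut\Delta$ one has $\mu_{f\circ\phi}=|\phi'|\,\mu_f\circ\phi$. We also record the Riesz inequality
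\begin{equation}\label{riesz}
\frac2\pi\int_\Delta\log\frac1{|\z|}\,|f'|^2dA\le|w(0)|.
\end{equation}

The first line of the next lemma is a form of the estimates for the Kobayashi metric in \cite{GS,IR}.

\begin{lem}\label{basic}
For all $\z\in\Delta$ and $\eta\in\p\Delta$,
\begin{gather}
(1-|\z|)^2|f'(\z)|^2\le C|w(\z)|,\qquad(1-|\z|)|w_\z(\z)|\le C|w(\z)|,\label{kob}\\
(1-|\z|)^2|f'(\z)|^2P(\z,\eta)\le C\mu(\eta).\label{fmu}
\end{gather}
If $w$ has nontangential limit $0$ almost everywhere, then also
\begin{equation}\label{wmu}
|w(\z)|\,P(\z,\eta)\le C\mu(\eta).
\end{equation}
\end{lem}
\begin{pf}
By composing with automorphisms, it suffices to prove each inequality at $\z=0$. From \eqref{subh} we get $|f'(0)|^2\le C\int_{|\z|<1/2}|f'|^2dA$. This gives \eqref{fmu} and, with \eqref{riesz}, the first inequality in \eqref{kob}. It follows that $|w_{\z\bz}|\le C|w|$ for $|\z|\le 3/4$. Harnack's inequality and the interior gradient estimate then give the second one.

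Under the last hypothesis the bounded subharmonic function $w$ is a Green potential. The mean of $|w|$ on $|\z|=1/2$ is therefore
$$\frac2\pi\int_\Delta\min\{\log2,\log(1/|\z|)\}\,|f'|^2dA\le C\mu(\eta),$$
and by Harnack's inequality this mean is at least $c|w(0)|$.
\end{pf}

If $\mu(\eta)<\infty$, then \eqref{fmu} shows that $f$ has a nontangential limit $f(\eta)$, with
\begin{equation}\label{radial}
\dist(f(r\eta),f(\eta))\le C\sqrt{(1-r)\mu(\eta)},\qquad0\le r<1.
\end{equation}

\begin{definition}\label{weak}
Let $\xi$ be a bounded holomorphic lift of $f$. The pair $(f,\xi)$ is {\it admissible} if there is a measurable $\lambda\ge0$ on $\p\Delta$ such that, for almost every $\eta$, the nontangential limits exist and
$$\xi(\eta)=\eta\lambda(\eta)\,\p\rho_{f(\eta)},\qquad\lambda(\eta)\mu(\eta)\le1.$$
It is {\it weakly stationary} if in addition $f(\eta)\in\Gamma$ almost everywhere and $\langle\xi,f'\rangle\equiv1$.
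\end{definition}

Both notions are invariant under $(f,\xi)\mapsto(f\circ\phi,\ \xi\circ\phi/\phi')$ for $\phi\in\Aut\Delta$, which replaces $\lambda$ by $\lambda\circ\phi/|\phi'|$.

An essentially stationary disc is weakly stationary. Indeed, on $\p\Delta\setminus E$ we have $1=\frac12\lambda\,\p_rw$. Since $w$ is a Green potential, Fatou's lemma gives $\frac12\p_rw\ge\mu$ there. The converse is proved in \S3.

\begin{lem}\label{liftest}
An admissible pair satisfies
\begin{equation}\label{xif}
|\xi(\z)|\,|f'(\z)|^2\le C(1-|\z|)^{-1}.
\end{equation}
A weakly stationary pair also satisfies
\begin{equation}\label{lower}
\sup|\xi|+\|\lambda\|_\infty\le C/|w(0)|,\qquad(1-|\z|)|f'(\z)|\ge c|w(\z)|.
\end{equation}
\end{lem}
\begin{pf}
By \eqref{subh} and the maximum principle, $\sup|\xi|\le C\|\lambda\|_\infty\le C/\inf\mu$. Now $\inf\mu\ge c|f'(0)|^2$ by \eqref{fmu}, and in the weakly stationary case $\inf\mu\ge c|w(0)|$ by \eqref{wmu}. Composing with automorphisms gives \eqref{xif} and $|\xi(\z)|\le C(1-|\z|)/|w(\z)|$. Finally, $|\xi||f'|\ge1$.
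\end{pf}

For a smooth vector field $X$ of type $(1,0)$ we have
\begin{equation}\label{gX}
\p_\bz\langle\xi,X\rangle=\langle\xi,\nabla_{\overline{f'}}X\rangle=O(|\xi||f'|).
\end{equation}
The next lemma will be applied to such functions.

\begin{lem}\label{cauchy}
Let $g_k$ be bounded smooth functions on $\Delta$ with nontangential limits $g_k^*$ almost everywhere. Suppose that $\|g_k^*\|_\infty\le C$ and $|\p_\bz g_k|\le C(1-|\z|)^{-1/2}$. Then the $g_k$ are uniformly bounded.

Suppose also that $\p_\bz g_k\to\varphi$ pointwise and $g_k^*\to g^*$ weak-$*$. Then $g_k$ converges locally uniformly to a function $g$ with $\p_\bz g=\varphi$ and with nontangential limits $g^*$. If the $g_k^*$ are continuous and converge uniformly, then the $g_k$ are continuous on $\bar\Delta$ and converge uniformly there.
\end{lem}
\begin{pf}
Let $T$ be the Cauchy--Green transform of $\Delta$. For $s\ge1/2$ and $|\z|\le1$,
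$$\int_0^{2\pi}\frac{d\vartheta}{|se^{i\vartheta}-\z|}\le C\log\frac3{|s-|\z||}.$$
By H\"older's inequality, the contribution of the annulus $r<|z|<1$ to $T(\p_\bz g_k)$ tends to $0$ as $r\to1$, uniformly in $k$ and $\z$. So the functions $T(\p_\bz g_k)$ are continuous and uniformly bounded on $\bar\Delta$. They converge uniformly to $T\varphi$ when $\p_\bz g_k\to\varphi$ pointwise. The differences $g_k-T(\p_\bz g_k)$ are bounded holomorphic functions, hence Poisson integrals of their boundary values. All the claims follow.
\end{pf}

\section{The singular set of a weakly stationary disc}

We first show that, near $\Gamma$, the function $w$ behaves as it does for the stationary discs of the Siegel domain.

\begin{prop}\label{blow}
Let $(f_k,\xi_k)$ be weakly stationary, with $\delta_k=|w_k(0)|\to0$. Along a subsequence there is $a\in\bar\Delta$ such that
$$\frac{w_k}{\delta_k}\longrightarrow\omega_a=-\frac{1-|\z|^2}{|1-\bar a\z|^2}\qquad\text{in }C^2_{\rm loc}(\Delta).$$
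If $a\neq0$, then for large $k$ the covector $\xi_k(0)$ is a nonzero multiple of $\p\rho+O(\sqrt{\delta_k})$.
\end{prop}
\begin{pf}
We pass to subsequences freely, and assume $f_k(0)\to p\in\Gamma$. Choose smooth $(1,0)$-fields $X_1,\dots,X_n$ on $M$ forming a frame near $p$. We require that $\p\rho(X_\alpha)\equiv0$ on $M$, that $\p\rho(X_n)=1$ near $p$, and that the $X_\alpha(p)$ be orthonormal. The dual frame near $p$ is $\theta^1,\dots,\theta^{n-1},\theta^n=\p\rho$.

{\it Step 1: the discs.} By \eqref{kob}, on compact subsets of $\Delta$ the functions $w_k/\delta_k$ are bounded in $C^1$, and $|f_k'|=O(\sqrt{\delta_k})$. So $f_k\to p$ locally uniformly. The functions $V^j_k=\theta^j(f'_k)/\sqrt{\delta_k}$ are locally bounded, and
$$\p_\bz V_k^j=d\theta^j(\overline{f'_k},f'_k)/\sqrt{\delta_k}\to0.$$
Hence they converge in $C^{1/2}_{\rm loc}$ to holomorphic functions $V^j$. Here $V^n=0$, because $\theta^n(f_k')=(w_k)_\z=O(\delta_k)$. Put $V=(V^\alpha)$. By the Schauder estimates $w_k/\delta_k$ converges in $C^2_{\rm loc}$ to some $\omega\le0$, with $\omega(0)=-1$ and $\omega_{\z\bz}=|V|^2$. By \eqref{riesz} and Fatou's lemma,
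$$V=\sum_{l\ge0}(l+1)c_l\z^l\quad\text{with}\quad\sum|c_l|^2<\infty.$$

{\it Step 2: the normal component of the lifts.} Put
$$\ell_k=\delta_k\lambda_k,\qquad g_k=\delta_k\langle\xi_k,X_n\rangle,\qquad G_{\alpha,k}=\sqrt{\delta_k}\,\langle\xi_k,X_\alpha\rangle.$$
By Lemma \ref{liftest}, $\ell_k$ and $\delta_k|\xi_k|$ are uniformly bounded, and
\begin{equation}\label{dom}
\delta_k|\xi_k||f_k'|\le C\sqrt{\delta_k}\,(1-|\z|)^{-1/2}.
\end{equation}
Let $\ell\ge0$ be a weak-$*$ limit of $\ell_k$. By \eqref{radial} and $\lambda_k\mu_k\le1$,
$$\ell_k(\eta)\dist(f_k(\eta),f_k(0))\le C\sqrt{\ell_k(\eta)\,\delta_k}\to0.$$
So the boundary values $\eta\,\ell_k\,\p\rho(X_n)$ of $g_k$ tend weak-$*$ to $\eta\ell$. By \eqref{gX}, \eqref{dom} and Lemma \ref{cauchy}, $g_k$ tends to a bounded holomorphic function $g$ with boundary values $\eta\ell$. Thus $\ell$ is a nonnegative trigonometric polynomial of degree at most one. This means that
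$$\ell=\kappa|1-\bar a\eta|^2,\qquad g=\kappa(1-\bar a\z)(\z-a),\qquad\kappa\ge0,\ |a|\le1.$$

{\it Step 3: the tangential components.} The $G_{\alpha,k}$ have zero boundary values. By \eqref{dom} and Lemma \ref{cauchy} they are uniformly bounded. Hence $\delta_k\xi_k=g_k\,\p\rho+O(\sqrt{\delta_k})$ on compact sets. Since $\langle\p\rho,\nabla_{\bar Y}X_\alpha\rangle=-H_\rho(X_\alpha,\bar Y)$, formula \eqref{gX} gives $\p_\bz G_{\alpha,k}\to-g\overline{V^\alpha}$. So $G_{\alpha,k}$ converges uniformly to some $G_\alpha\in C(\bar\Delta)$, with
$$\p_\bz G_\alpha=-g\,\overline{V^\alpha},\qquad G_\alpha|_{\p\Delta}=0.$$
Passing to the limit in $\langle\xi_k,f_k'\rangle=1$, we get $g\,\omega_\z+\sum G_\alpha V^\alpha=1$. If $\kappa$ were $0$, then $g$ and the $G_\alpha$ would all vanish. Therefore $\kappa>0$.

By Stokes' theorem, $\int_{|\z|<r}\z^lg\bar V\,dA\to0$ as $r\to1$, for every $l\ge0$. In terms of coefficients,
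$$-\bar ac_l+(1+|a|^2)c_{l+1}-ac_{l+2}=0.$$
So $d_l=c_{l+1}-\bar ac_l$ satisfies $d_l=ad_{l+1}$. As $d_l\to0$, all the $d_l$ vanish. Hence $V=c_0(1-\bar a\z)^{-2}$, and $c_0=0$ if $|a|=1$.

{\it Step 4: the limit.} By \eqref{wmu} we have $\ell_k(\eta)|w_k(\z)|P(\z,\eta)\le C\delta_k$. In the limit, $\ell(\eta)|\omega(\z)|P(\z,\eta)\le C$. Taking $\eta=\z/|\z|$, we see that $\omega$ tends to $0$ at every point of $\p\Delta$ where $\ell\neq0$.

If $|a|<1$, then $\omega$ vanishes on $\p\Delta$ and its Laplacian is a multiple of that of $\omega_a$. If $|a|=1$, then $-\omega$ is a positive harmonic function vanishing on $\p\Delta\setminus\{a\}$, so it is a multiple of $P(\cdot,a)=-\omega_a$. In both cases $\omega(0)=-1$ gives $\omega=\omega_a$. The last claim follows from $g_k(0)\to-\kappa a$.
\end{pf}

We give $\Delta$ the Poincar\'e metric $|d\z|/(1-|\z|^2)$, with distance $d$, and set $\psi=|w|^{-1/2}$.

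\begin{cor}\label{convex}
There is $\delta_1>0$ such that the following holds for every weakly stationary pair, at every point $\z$ where $|w|\le\delta_1$.
\begin{itemize}
\item[i)] $\psi''\ge\psi/4$ along every unit speed geodesic.
\item[ii)] If $(1-|\z|^2)|w_\z|\ge|w|/4$, then $\xi(\z)$ is a nonzero multiple of $\p\rho+\beta$, with $|\beta|\le C|w|^{1/2}$.
\end{itemize}
\end{cor}
\begin{pf}
By invariance we may take $\z=0$. Along the geodesic $t\mapsto e^{i\vartheta}\tanh t$ we have $|\omega_a|^{-1/2}=|\cosh t-b\sinh t|$, where $b=\bar ae^{i\vartheta}$. At $t=0$ this function equals $1$ and has second derivative $1+(\im b)^2\ge1$. Also $|(\omega_a)_\z(0)|=|a|$. A sequence of counterexamples with $w_k(0)\to0$ (and with $C=k$ in ii)) would therefore contradict Proposition \ref{blow}.
\end{pf}

For a weakly stationary disc $f$ we set
$$\delta_f=\min\{\delta_1,\sup|w|\},\qquad K=K_f=\{\z\in\Delta:|w(\z)|\ge\delta_f\}.$$

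\begin{prop}\label{sing}
The set $K$ is nonempty and convex for the Poincar\'e metric. It is a single point if $\sup|w|\le\delta_1$. The disc $f$ is essentially stationary, with singular set $E=\bar K\cap\p\Delta$. There is $\gamma>0$, independent of $f$, such that $\dim E\le1-\gamma$. Finally, $E=\emptyset$ if and only if $f$ has finite area.
\end{prop}
\begin{pf}
If $\sup|w|\le\delta_1$, then $\psi''\ge c>0$ along all geodesics. So $\psi$ has a unique minimum point, and this point is $K$. Otherwise $K\neq\emptyset$. Along a geodesic segment $\psi$ has no interior maximum outside $K$, so $K$ is convex.

{\it Regularity off $E$.} Let $\z\notin K$ and $t=d(\z,K)$. Follow the geodesic to $\z$ from the nearest point of $K$. Initially $\psi=\delta_f^{-1/2}$ and $\psi'\ge0$. Corollary \ref{convex} i) and comparison give, at $\z$,
$$\psi\ge\delta_f^{-1/2}\cosh(t/2),\qquad\psi'/\psi\ge\tfrac12\tanh(t/2).$$
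Let $s(\z)$ be the Euclidean distance from $\z$ to $K$. Then $\cosh^2t\ge s(\z)^2/(2(1-|\z|))$. The first inequality and \eqref{kob} yield
\begin{equation}\label{holder}
|w(\z)|\le\frac{C\delta_f}{s(\z)}(1-|\z|)^{1/2},\qquad|f'(\z)|\le C\Big(\frac{\delta_f}{s(\z)}\Big)^{1/2}(1-|\z|)^{-3/4}.
\end{equation}
The second inequality shows that Corollary \ref{convex} ii) applies when $t\ge2$. So at the points with $t\ge2$ and $|w|$ small, in a local frame $\theta^\alpha,\p\rho$,
\begin{equation}\label{proj}
[\xi]=[\sigma],\qquad\sigma=\p\rho+\sum t_\alpha\theta^\alpha,\qquad|t_\alpha|\le C|w|^{1/2}.
\end{equation}
By \eqref{holder}, $f$ extends to $\bar\Delta\setminus E$ as a locally $\frac14$-H\"older map, with boundary values in $\Gamma$. By \eqref{proj}, $[\xi]$ extends continuously to $\p\Delta\setminus E$, with boundary values in $\PP\NC$. By Lemma \ref{reg}, $f$ and $[\xi]$ are smooth up to $\p\Delta\setminus E$. On that set $\langle\sigma,f'\rangle=w_\z$, and $\z w_\z>0$ by Hopf's lemma. Hence $\xi=\sigma/\langle\sigma,f'\rangle$ is smooth as well, and $\z^{-1}\xi\in\NC_*$. No point of $E$ is regular, since $w\le-\delta_f$ on $K$.

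{\it The size of $E$.} We may assume $\delta_f=\delta_1$. By \eqref{lower}, $|f'|\ge c/(1-|\z|)$ on $K$. If $K$ contains the disc $|\z|\le r$, then \eqref{riesz} and $|w(0)|\le\delta_0$ bound $r$ away from $1$. By invariance there is $R_0$, independent of $f$, such that $K$ contains no Poincar\'e disc of radius $R_0$.

On the other hand, being closed and convex, $K$ contains every ideal polygon with vertices in $E$. Let $I$ be an arc of length at most $\pi$. Choose $\phi\in\Aut\Delta$ mapping the right half-circle onto $I$, with $|\phi'|$ comparable to $|I|$ there. If $E$ meets every subarc of $I$ of length $\e_0|I|$, then $\phi^{-1}(E)$ is $C\e_0$-dense in the half-circle. The polygons with vertices in such sets exhaust the open right half-disc as $\e_0\to0$. For a small $\e_0$, depending only on $R_0$, this is a contradiction.

So every such $I$ has a subarc of length $\e_0|I|$ missing $E$. Fix an integer $N\ge2/\e_0$. When $I$ is cut into $N$ equal arcs, one of them misses $E$. Iterating, we obtain $\dim E\le\log(N-1)/\log N<1$. In particular $E$ has zero length.

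{\it Area.} If $E=\emptyset$, then $f$ is smooth on $\bar\Delta$ and has finite area. If $E\ne\emptyset$, then $K$ contains a geodesic ray. On the unit neighborhood of this ray we have $|f'|\ge c/(1-|\z|)$, by \eqref{kob} and \eqref{lower}. So the area is infinite.
\end{pf}

\begin{rem}\label{unif}
These estimates are uniform. Suppose that the sets $K_{f_k}$ avoid a fixed neighborhood of $\eta\in\p\Delta$. Near $\eta$ the $f_k$ are equicontinuous by \eqref{holder}. The functions $t=(t_\alpha)$ of \eqref{proj} tend to $0$ at the circle, uniformly in $k$. By \eqref{frame} they satisfy $|\p_\bz t|\le C(1+|t|^2)|f_k'|$, so they are equicontinuous on compact subsets of the interior. Hence they are equicontinuous up to the circle. By Lemma \ref{reg}, a subsequence of $(f_k,[\xi_k])$ converges smoothly on a neighborhood of $\eta$ in $\bar\Delta$.
\end{rem}

\section{The construction of weakly stationary discs}

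In this section $\W=\bar D$. We fix $q\in D$ and $0\ne v\in T_qM$, and constants may depend on them. The function $u=-\log(-\rho)$ is strictly plurisubharmonic on $D$. Let $\ZZ$ be the set of pairs $(\xi,t)$, where $t\ge0$ and $\xi:\bar\Delta\to T^*D$ is a smooth $\J$-holomorphic disc whose projection $f$ satisfies
\begin{equation}\label{aux}
\xi(\z)=\z\,\p u_{f(\z)}\ \text{ on }\p\Delta,\qquad f(0)=q,\qquad f'(0)=tv.
\end{equation}
We put $U=u\circ f$ and $m=\langle\xi,f'\rangle(0)$.

\begin{lem}\label{pen}
On $\ZZ$ we have $m\ge0$, with equality only for constant $f$. Moreover,
$$\langle\xi,f'\rangle=m+\z P[U]_\z\ \text{ on }\bar\Delta,\qquad\mu\le m|w|\ \text{ on }\p\Delta,\qquad|w|\ge\frac c{1+m}\ \text{ on }\bar\Delta.$$
\end{lem}
\begin{pf}
Let $G=U-P[U]$. On $\p\Delta$ the holomorphic function $\langle\xi,f'\rangle-\z P[U]_\z$ equals $\z G_\z$, which is real by \eqref{green}. So this function is the constant $m$. Formula \eqref{green} also gives the claim on the sign of $m$.

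The function $\chi(s)=-\log(-s)$ is convex. By Jensen's inequality, $G\le\chi(w)-\chi(P[w])$, and both sides vanish on $\p\Delta$. Comparing normal derivatives and using \eqref{green}, we get $m\ge\chi'(w)\mu=\mu/|w|$.

Finally, \eqref{radial} with $r=0$ gives $|\rho(q)|\le|w(\eta)|+C\sqrt{m|w(\eta)|}$ for $\eta\in\p\Delta$. This proves the last inequality on $\p\Delta$. It extends to $\bar\Delta$ by the maximum principle.
\end{pf}

\begin{lem}\label{deg}
The function $m$ takes every positive value on $\ZZ$.
\end{lem}
\begin{pf}
{\it Compactness.} Fix $m_0>0$. On $\ZZ\cap\{m\le m_0\}$ the discs $f$ stay in a compact subset of $D$, and $\mu$ is bounded. By \eqref{fmu}, $|f'|\le C(1-|\z|)^{-1/2}$. So the $f$ are uniformly $\frac12$-H\"older, and $t$ is bounded. The lifts are uniformly bounded by \eqref{subh} and \eqref{aux}.

Any sequence therefore has a subsequence along which $f$ converges uniformly, and $\xi$ converges smoothly inside $\Delta$ by \eqref{frame}. By \eqref{gX} and Lemma \ref{cauchy}, $\xi$ converges uniformly on $\bar\Delta$. Near the circle we apply Lemma \ref{reg} to $\z^{-1}\xi$ and the graph of $\p u$. Thus $\ZZ\cap\{m\le m_0\}$ is compact in $C^\infty(\bar\Delta)$.

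{\it The constant disc.} If $t=0$, then $m=0$. So $f\equiv q$ and $\xi=\xi_0:=\z\,\p u_q$. Consider the Hilbert manifold of $W^{3,2}$ maps $\xi:\Delta\to T^*D$ satisfying the first two conditions in \eqref{aux}, and let $\mathcal B$ be the component of $\xi_0$. Then
$$\mathcal S(\xi,t)=(\bar\p_\J\xi,\ f'(0)-tv)$$
is a smooth Fredholm section of a Hilbert bundle over $\mathcal B\times\R$. Its zeros are smooth by Lemma \ref{reg}.

In normal coordinates at $q$, and in the frame \eqref{normal}, the derivative of $\mathcal S$ in $\xi$ at $(\xi_0,0)$ is $(h,\dot g)\mapsto(h_\bz,\dot g_\bz,h_\z(0))$. It acts on the pairs with
$$h(0)=0,\qquad\dot g=\z(Qh+H\bar h)\ \text{ on }\p\Delta.$$
Here $Q$ is a constant matrix and $H$ is the invertible matrix of $H_u$ at $q$.

This operator is an isomorphism. Indeed, subtracting particular solutions of the $\bar\p$-equations, we are left with the following problem: find holomorphic $h,\dot g$, with $h(0)$ and $h'(0)$ prescribed, such that $(\dot g-\z Qh)-\z H\bar h$ has prescribed boundary values. The negative Fourier coefficients of the data determine the coefficients of $h$ of degree at least $2$. The remaining ones then determine $\dot g$. In particular, $\mathcal S$ has index $1$.

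{\it The degree argument.} Suppose that the value $m_0$ is omitted. Then the set $\ZZ_0$ of zeros of $\mathcal S$ with $t\ge0$ and $m\le m_0$ is compact, and it is open among the zeros with $t\ge0$. Its points with small $t$ are close to $(\xi_0,0)$, hence regular. So we can choose smooth sections $s_1,\dots,s_N$, vanishing for $t$ near $0$, such that $\mathcal S+\sum y_js_j$ is transverse to the zero section along $\ZZ_0\times\{y=0\}$.

Near this compact set, the zeros with $t\ge0$ form a manifold of dimension $N+1$, with boundary $\{(\xi_0,0,y)\}$. In this manifold, take a relatively compact neighborhood of $\ZZ_0\times\{0\}$ whose closure meets $\{y=0\}$ in no other point. By Sard's theorem, its fibre over some small $y$ is a compact one-dimensional manifold with exactly one boundary point. This is impossible.
\end{pf}

\begin{prop}\label{exist}
There is a weakly stationary pair with $f(0)=q$ and $f'(0)\in\R_{>0}\,v$.
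\end{prop}
\begin{pf}
Take elements of $\ZZ$ with $m=k$, for $k=1,2,\dots$. Denote the discs by $f_k$, and the lifts divided by $k$ by $\xi_k$. By Lemma \ref{pen}, $(f_k,\xi_k)$ is admissible, with
$$\lambda_k=1/(k|w_k|)\le C\quad\text{on }\p\Delta.$$
So $|\xi_k|\le C$. Since $\langle\xi_k,f_k'\rangle(0)=1$, \eqref{kob} gives $|\xi_k(0)|\ge c$. Then \eqref{subh} gives $\int_{\p\Delta}\log\lambda_k\ge-C$. Hence $\log\lambda_k$ is bounded in $L^1(\p\Delta)$. This has three consequences:
\begin{itemize}
\item[1)] $w_k\to0$ in measure on $\p\Delta$;
\item[2)] $\log^+\mu_k\le\log^+(1/\lambda_k)$ is bounded in $L^1$;
\item[3)] $\langle\xi_k,f_k'\rangle=1+k^{-1}\z P[\log\lambda_k]_\z\to1$ locally uniformly in $\Delta$, because $U_k=\log k+\log\lambda_k$ on $\p\Delta$.
\end{itemize}

By \eqref{kob}, \eqref{frame} and interior regularity, a subsequence of $(f_k,\xi_k)$ converges in $C^\infty_{\rm loc}(\Delta)$ to a pair $(f,\xi)$, with $f(\Delta)\subset D$ and $\xi$ bounded. By 3), $\langle\xi,f'\rangle\equiv1$. In particular $f'(0)\ne0$, so $f'(0)\in\R_{>0}\,v$. We may also assume that $\lambda_k\to\lambda$ weak-$*$.

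Let $\mu^r$ be the part of the integral $\mu$ taken over $|\z|<r$. Then $\mu_k^r\to\mu^r$ uniformly, so $\lambda\mu^r\le1$. Letting $r\to1$ gives $\lambda\mu\le1$ almost everywhere. By 2) and Fatou's lemma, $\mu<\infty$ almost everywhere. So $f$ has nontangential limits. By 2) and \eqref{radial}, $f_k\to f$ in measure on $\p\Delta$. By 1), $f(\eta)\in\Gamma$ almost everywhere.

Finally, let $X$ be any smooth $(1,0)$-field. The boundary values of $\langle\xi_k,X\rangle$ tend weak-$*$ to $\eta\lambda\,\p\rho(X)\circ f$. By \eqref{xif} and $|\xi_k|\le C$, we have $|\xi_k||f_k'|\le C(1-|\z|)^{-1/2}$. So Lemma \ref{cauchy} applies, and $\xi$ has the nontangential limits required in Definition \ref{weak}.
\end{pf}

\section{Small stationary discs and osculating pairs}

We return to an arbitrary $\W$.

\begin{lem}\label{small}
If the $f_k$ are weakly stationary and $\tau(f_k(\z_k),f_k'(\z_k))\to0$ for some $\z_k\in\Delta$, then $\sup|w_k|\to0$.
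\end{lem}
\begin{pf}
Otherwise we may assume $\delta_{f_k}\ge c$. Reparametrize so that $\z_k\in(0,1)$ and $0$ is the point of $K_{f_k}$ nearest to $\z_k$. By convexity, $K_{f_k}\subset\{\re\z\le0\}$. By \eqref{kob}, $|w_k|$ is bounded below on compact sets, so $\z_k\to1$. By Remark \ref{unif}, a subsequence converges smoothly near $1$ to a map $f$. Its function $w$ is negative inside $\Delta$ and zero on the circle. Hopf's lemma gives $w_\z(1)\ne0$. So $\tau(f_k(\z_k),f_k'(\z_k))\to|w_\z(1)|^2/|f'(1)|^2>0$, a contradiction.
\end{pf}

If $\sup|w|\le\delta_1$, then $f$ is stationary by Proposition \ref{sing}. We say that it is {\it centered} if $K_f=\{0\}$, which can be achieved by reparametrization. For a centered disc, \eqref{holder} and \eqref{kob} give
\begin{equation}\label{cent}
|w|+(1-|\z|)|w_\z|\le C\delta_f(1-|\z|)^{1/2},\qquad|f'|\le C\sqrt{\delta_f}\,(1-|\z|)^{-3/4}.
\end{equation}
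In particular, its diameter is at most $C\sqrt{\delta_f}$.

We now use the scaling of \cite{SS}. Write $z=(z^T,z^n)$ with $z^T\in\C^{n-1}$. Let $p_k\in\Gamma$ and $\e_k\to0^+$. After a linear and a holomorphic quadratic change, we have normal coordinates at $p_k$ in which, uniformly in $k$,
$$\rho=|z^T|^2-2\re z^n+O(|z^T||z^n|+|z^n|^2+|z|^3).$$
Apply the dilation $\Lambda_k(z)=(z^T/\sqrt{\e_k},\,z^n/\e_k)$. Denote by $\theta_k^\alpha,\theta_k^n,\rho_k$ the images of $\theta^\alpha/\sqrt{\e_k}$, $\theta^n/\e_k$, $\rho/\e_k$. Along a subsequence they converge in $C^\infty_{\rm loc}(\C^n)$ to
$$dz^\alpha,\qquad\theta=dz^n+\sum B_{\alpha\beta}\bar z^\alpha d\bar z^\beta,\qquad\rho^0=|z^T|^2-2\re z^n,$$
with $B$ skew-symmetric. These data define the osculating pair $(J^0,\{\rho^0=0\})$. For this pair,
\begin{equation}\label{drho}
\p\rho^0=-\theta+\sum_\beta\Big(\bar z^\beta+\sum_\alpha\overline{B_{\alpha\beta}}z^\alpha\Big)dz^\beta,\qquad H_{\rho^0}(X,\bar X)=|X^T|^2.
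\end{equation}
Since $d\theta$ has type $(0,2)$, the equations for a disc $F$ and a lift $\sum g_\alpha dz^\alpha+g_n\theta$ are
\begin{equation}\label{model}
F^\alpha_\bz=0,\qquad F^n_\bz+\sum B_{\alpha\beta}\overline{F^\alpha}\,\overline{F^\beta_\z}=0,\qquad\p_\bz g_j=0.
\end{equation}

\begin{lem}\label{scale}
Let $f_k$ be centered discs with $\delta_{f_k}/\e_k\to1$. Suppose that $\Lambda_kf_k(b_k)$ is defined and bounded for some $b_k\in\Delta$. Then a subsequence of the rescaled discs and lifts $(F_k,\Xi_k)$ converges in $C^\infty(\bar\Delta)$. The limit $(F,\Xi)$ satisfies
$$\rho^0\circ F=|\z|^2-1,\qquad F^T=x+\z e\ \text{ with }|e|=1,\qquad\Xi=\z\,\p\rho^0\ \text{ on }\p\Delta.$$
\end{lem}
\begin{pf}
By \eqref{cent}, $f_k$ stays within $C\sqrt{\e_k}$ of $p_k$. We have $dz^n=-\p\rho+O(|z|)$ and $f_k^*\p\rho=(w_k)_\z\,d\z$. So \eqref{cent} gives $|dF_k|\le C(1-|\z|)^{-3/4}$, and the $F_k$ are bounded and equicontinuous on $\bar\Delta$.

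Near the circle, \eqref{proj} becomes $[\Xi_k]=[\sigma_k]$, where
$$\sigma_k=\p\rho_k+\sum\e_k^{-1/2}t_\alpha\theta_k^\alpha,\qquad\e_k^{-1/2}|t_\alpha|\le C(1-|\z|)^{1/4}.$$
The argument of Remark \ref{unif} applies to the rescaled structures. Along a subsequence, $F_k$ converges smoothly on $\bar\Delta$, and $\sigma_k$ does so near $\p\Delta$.

Since $w_k$ is critical at $0$, Proposition \ref{blow} gives $\rho^0\circ F=\omega_0=|\z|^2-1$. Hence $\Xi_k=\sigma_k/\langle\sigma_k,F_k'\rangle$ converges smoothly near $\p\Delta$, and its limit equals $\z\,\p\rho^0$ on the circle. The coefficients of \eqref{frame} in the frame $\theta_k^j$ tend smoothly to $0$. By the Cauchy--Green formula, $\Xi_k$ then converges on all of $\bar\Delta$. Finally, by \eqref{drho} the holomorphic map $F^T_\z$ has norm $1$ everywhere, so it is constant.
\end{pf}

The lemma applies to any centered sequence with $\delta_{f_k}\to0$: take $\e_k=\delta_{f_k}$, and let $p_k\in\Gamma$ be nearest to $f_k(0)$. Then $x=0$. Moreover $\tau(f_k,f_k')/\e_k$ tends uniformly to $(1-|\z|^2)+|\z|^2=1$. We conclude:

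\begin{cor}\label{size}
As $\delta_f\to0$, the ratio $\tau(f,f')/\delta_f$ tends to $1$ uniformly on $\Delta$. For small $\delta_f$, the disc is an embedding of $\bar\Delta$, with diameter comparable to $\sqrt{\delta_f}$.
\end{cor}

\begin{prop}\label{uniq}
If $\tau(q,v)$ is small enough, any two weakly stationary discs passing through $q$ and tangent there to $\C v$ differ by an automorphism of $\Delta$.
\end{prop}
\begin{pf}
Otherwise there are discs $f_k,\tilde f_k$, which are not reparametrizations of each other, with the same value and tangent line at points $b_k,\tilde b_k$ where $\tau\to0$. By Lemma \ref{small} we may assume that they are centered. By Corollary \ref{size}, $\delta_{\tilde f_k}/\delta_{f_k}\to1$. Rescale both with $\e_k=\delta_{f_k}$ and $p_k$ nearest to $f_k(0)$. Lemma \ref{scale} gives limits $F,\tilde F$, and we may assume $b_k\to b$ and $\tilde b_k\to\tilde b$ in $\bar\Delta$.

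{\it The limits coincide.} After a unitary change of $z^T$, we have $F^T=\z e_1$. By \eqref{model} and the skew-symmetry of $B$, $F^n$ is holomorphic. Since $2\re F^n=1$, it is constant. The tangent lines of $F$ at $b$ and of $\tilde F$ at $\tilde b$ agree. Rotate the variables so that $(F_k^1)_\z(0)$ and $(\tilde F^1_k)_\z(0)$ are positive. Then $\tilde F^T=(x+\z)e_1$, with $x=b-\tilde b$. Again $\tilde F^n$ is holomorphic, and
$$2\re\tilde F^n=1+|x|^2+2\re(\bar x\z).$$
So $\bar x=\tilde F^n_\z(\tilde b)=0$. Hence $\tilde b=b$ and $\tilde F=F$. The limit lifts agree on $\p\Delta$, hence everywhere.

{\it A nonlinear map.} Consider triples $(F,g,b)\in C^{2,1/2}(\bar\Delta,\C^{2n})\times\bar\Delta$ near this common limit, and put $\Xi=\sum g_j\theta_k^j$. Let $X_{j,k}$ be the frame dual to $\theta_k^\alpha,\p\rho_k$. Define a map $\Phi_k$ with the following components:
\begin{itemize}
\item[1)] the functions $\theta_k^j(dF(\p/\p\bz))$ and the left sides of \eqref{frame}, in $C^{1,1/2}(\bar\Delta)$;
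\item[2)] the functions $\rho_k\circ F$, $\Xi(X_{\alpha,k})$ and $\im(\bz\,\Xi(X_{n,k}))$, in $C^{2,1/2}(\p\Delta)$;
\item[3)] the numbers $(\rho_k\circ F)_\z(0)$, $\im F^1_\z(0)$ and $\langle\Xi,F'\rangle(0)$;
\item[4)] the point $F(b)$ and the ratios $F^j_\z(b)/F_\z^1(b)$, for $j\ge2$.
\end{itemize}
Then $\Phi_k$ takes the same value at the two triples given by $f_k$ and $\tilde f_k$. Moreover, $\Phi_k$ converges in $C^1$, on a convex neighborhood of the limit triple, to the corresponding map $\Phi$ of the osculating pair.

The linearization of 1) and 2) is a Riemann--Hilbert problem with totally real boundary condition. So the derivative $\Phi'$ at the limit triple has closed range. If $\Phi'$ is injective, it is therefore bounded below. The mean value inequality then shows that the two triples coincide for large $k$, which is a contradiction.

{\it Injectivity of $\Phi'$.} Let $(h,\dot g,\dot b)\in\ker\Phi'$. By \eqref{model}, $h^T$ and $\dot g$ are holomorphic. By \eqref{drho}, the boundary condition on the lift is
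$$g_n=-\z\lambda,\qquad g_\beta=\z\lambda\Big(\overline{F^\beta}+\sum_\alpha\overline{B_{\alpha\beta}}F^\alpha\Big),$$
with $\lambda$ real. At the limit triple $\lambda=1$. Let $\dot\lambda$ be the variation of $\lambda$. The first equation shows that $\z\dot\lambda$ extends holomorphically, so $\dot\lambda$ is a real trigonometric polynomial of degree at most one. The second then shows that $\dot\lambda e_1+\z\overline{h^T}$ extends holomorphically. Hence $h^\beta$ is affine for $2\le\beta\le n-1$, and
$$h^1=y_0+y_1\z+y_2\z^2,$$
where $-\bar y_2$ is the coefficient of $\bz$ in $\dot\lambda$.

By 4), $h^\beta(b)=h^\beta_\z(b)=0$ for $2\le\beta\le n-1$. So these components vanish. Thus $h^T=h^1e_1$, and the linearization of \eqref{model} shows that $h^n$ is holomorphic. By 2), $\re h^n=\re(\bz h^1)$ on $\p\Delta$. Therefore
$$h^n=\re y_1+is+(\bar y_0+y_2)\z,\qquad s\in\R.$$
The variation of $\rho^0\circ F$ is $2\re(\bz h^1-h^n)$, whose $\z$-derivative at $0$ is $-y_2$. So 3) gives $y_2=0$ and $\im y_1=0$. By 4), $h^n_\z(b)=h^n(b)=0$, which gives $y_0=y_1=s=0$. Hence $h=0$, and $\dot b=-h^1(b)=0$. Finally, $\dot\lambda$ is constant and $\dot g=\dot\lambda g$. The last condition in 3) gives $\dot\lambda=0$.
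\end{pf}

\section{Proof of the Main Theorem}

By \S2 and Proposition \ref{sing}, a disc in $\W$ is weakly stationary if and only if it is essentially stationary. So (a) is Proposition \ref{exist}, and (b) is contained in Proposition \ref{sing}.

We turn to (c). If $\tau(q,v)$ is small, then by Lemma \ref{small} and Corollary \ref{size} every essentially stationary disc in $\W$ with the given data is an embedded stationary disc, with diameter comparable to $\sqrt{\tau(q,v)}$. By Proposition \ref{uniq}, two such discs differ by an automorphism of $\Delta$. This automorphism fixes $0$ and has positive derivative there, so it is the identity.

It remains to prove existence in (c) when $\W\neq\bar D$. Let $p\in\Gamma$. Choose a coordinate ball $B=\{|z|<2r\}$ centered at $p$ such that $\rho$ and $|z|^2$ are strictly plurisubharmonic on $\bar B$, and $\bar B\cap\bar D\subset\W$. Let $\chi\ge0$ be smooth, convex and nondecreasing, with $\chi(s)=0$ exactly for $s\le r^2$. By Sard's theorem, for almost every large $t$ the strictly plurisubharmonic function $\rho+t\chi(|z|^2)$ defines a smoothly bounded open set $D_p\Subset B$. This function equals $\rho$ for $|z|\le r$.

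Apply (a) to the component of $D_p$ containing $q$. If $|z(q)|<r/2$ and $\tau(q,v)$ is small, then Lemma \ref{small} and \eqref{cent}, applied to $D_p$, show that the disc obtained is stationary and lies in $\{|z|<r\}$. It is therefore a stationary disc of $D$ contained in $\W$. Finitely many balls $\{|z|<r/2\}$ cover a neighborhood of $\Gamma$, so one $\e$ works for all $q$. This completes the proof. $\square$

\medskip
We close with the examples announced in the Introduction.

\begin{rem}\label{ex1}
Let $\Sigma\subset\C$ be a smoothly bounded multiply connected domain, with a strictly subharmonic defining function $\rho_0$. Put
$$D=\{\rho_0(z^1)+|z^2|^2+\dots+|z^n|^2<0\}\subset\C^n.$$
Let $f$ be an essentially stationary disc through $q=(z_0,0,\dots,0)$, in the direction $\p/\p z^1$. The bounded holomorphic function $\z^{-1}\sum_{j\ge2}\xi_jf^j$ vanishes at $0$. Its boundary values are $\lambda\sum_{j\ge2}|f^j|^2$, with $\lambda>0$. Hence $f^j=0$ for $j\ge2$.

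By \eqref{lower}, $f^1$ is a local diffeomorphism, and the pull-back of the metric $|dz|/|\rho_0|$ by $f^1$ is complete. So $f^1$ is the universal covering of $\Sigma$. The set $K_f$ is the preimage of a compact subset of $\Sigma$. Therefore the singular set is the limit set of the covering group, which is not empty. Thus no ordinary stationary disc has these data, however close $z_0$ is to $\p\Sigma$.

Now let $\Sigma$ be conformal to the sphere minus three discs of radius $r$ with fixed centers. Points have zero capacity, so the bottom $\Lambda$ of the spectrum of its hyperbolic Laplacian tends to $0$ with $r$. By Sullivan's theorem \cite{Su}, in curvature $-1$ and for $\Lambda<1/4$, the dimension $\nu$ of the limit set satisfies $\nu>1/2$ and $\Lambda=\nu(1-\nu)$. So $\nu\to1$, and $\gamma$ cannot be independent of $D$.
\end{rem}

\begin{rem}\label{ex2}
Let $D$ be the unit ball of $\C^n$ blown up at the origin, and let $X$ be the lift of the Euler field. Suppose that an essentially stationary disc is tangent at $\z=0$ to the exceptional divisor. Since $X$ vanishes on the divisor, the bounded holomorphic function $\z^{-1}\langle\xi,X\rangle$ vanishes at $0$. But its boundary values are positive almost everywhere, which is impossible. So the hypothesis $\W=\bar D$ cannot be dropped from (a).
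\end{rem}

\end{document}
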